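\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\operatorname{Cay}}

\title{A short proof of Yip's extension of the Van Lint--MacWilliams conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Confirming a conjecture of van Lint and MacWilliams, Blokhuis proved that for odd $q$ the subfield $\F_q$ is the only $q$-element subset of $\F_{q^2}$ that contains $0,1$ and has only square differences. Yip showed that the nonzero squares may be replaced by any symmetric set $S\subseteq \F_{q^2}^*$ for which certain product sets are small. His proof depends on the theorem of Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi on point sets with few directions. We give a self-contained proof of about a page, which only counts the roots of one coefficient of a R\'edei polynomial. It treats all characteristics and both of Yip's hypotheses at once, and it works under weaker assumptions.
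\end{abstract}

\maketitle

\section{Introduction}
We fix a prime power $q$, odd or even, and regard $\F_q$ as a subfield of $\F_{q^2}$. For $S\subseteq \F_{q^2}^*$ with $S=-S$, the \emph{Cayley graph} $\Cay(\F_{q^2};S)$ joins two elements of $\F_{q^2}$ when their difference lies in $S$. Its \emph{cliques} are thus the sets $A$ with $A-A\subseteq S\cup\{0\}$. We write $\omega(\Gamma)$ for the largest size of a clique in a graph $\Gamma$.

When $q$ is odd and $S$ is the set of nonzero squares, this is the Paley graph of order $q^2$. Van Lint and MacWilliams \cite{vLM78} conjectured that $\F_q$ is its only clique of size $q$ through $0$ and $1$. Blokhuis \cite{Blo84} proved the conjecture, Bruen and Fisher \cite{BF91} found a second proof, and Sziklai \cite{Szi99} treated every proper subgroup $S$ containing $\F_q^*$. Asgarli and Yip \cite{AY22}, and more recently Xiong and Yip \cite{XY26}, used character sums to handle certain unions of cosets in large characteristic. The following theorem of Yip \cite[Theorem 1.1]{Y25} makes no assumption on the characteristic and asks only that $S$ expand slowly under multiplication.

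\begin{thm}[Yip]\label{thm:Yip}
Let $S \subseteq \F_{q^2}^*$ satisfy $S=-S$ and
\[
\big|SSSS^{-1}S^{-1}S^{-1}\big|\leq \frac{q^2-3}{2} \quad \text{or} \quad \big|SS^{-1}S^{-1}\F_q^*\big|\leq \frac{q^2-1}{2}.
\]
If $A\subseteq \F_{q^2}$ has $q$ elements, contains $0$ and $1$, and satisfies $A-A \subseteq S \cup \{0\}$, then $A=\F_q$.
\end{thm}

The proof in \cite{Y25} first shows that $A$ and the set of its inverses (together with $0$) are additive groups, and then that a set with this property is a field. Under either hypothesis, the first step comes from the structure theorem for $r$-point sets in the affine plane over $\F_r$ with at most $(r+1)/2$ directions, due to Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi \cite{BBBSS} and Ball \cite{Ball03}. Most of the difficulty lies in that theorem.

In this note we show that neither step is needed. We prove the following stronger statement from scratch.

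\begin{thm}\label{thm:main}
Let $S \subseteq \F_{q^2}^*$, and suppose that at least one of the two sums
\begin{equation}\label{eq:sums}
\big|SS^{-1}\big|+\big|SS^{-1}S^{-1}S^{-1}\big|, \qquad \big|S\F_q^*\big|+\big|SS^{-1}S^{-1}\F_q^*\big|
\end{equation}
is less than $q^2+q-2$. If $A\subseteq \F_{q^2}$ has $q$ elements, contains $0$ and $1$, and satisfies $A-A \subseteq S \cup \{0\}$, then $A=\F_q$.
\end{thm}

The idea is as follows. If the $k$-th elementary symmetric function of $A$ is nonzero, then for every set $B$ of size $q$, the grid $B\times A$ determines at least $q^2-1-qk$ directions. Inverting $A$ replaces $k$ by $q-1-k$, so $k$ cancels when we add the two bounds. The two sums in \eqref{eq:sums} come from the choices $B=A$ and $B=\F_q$.

Several ingredients are borrowed. The plan of showing that the symmetric functions of $A$ vanish, with inversion exchanging small and large indices, is from Blokhuis' original proof \cite{Blo84}. Bounding the number of directions by the degree of a coefficient is the opening step of R\'edei's method \cite{LR73}. Di Benedetto, Solymosi, and White \cite{DSW} applied that method to Cartesian products over prime fields by specializing at the horizontal direction, and Yip \cite{Y21} continued this over other finite fields. The use of $A\times A$ in the present problem and the second inclusion in \eqref{eq:incl} are from \cite{Y25}. What we add is the observation that for a $q\times q$ grid the specialization is a $q$-th power, so that its coefficients display the symmetric functions of $A$ directly. This lets Blokhuis' plan go through with no group structure on $S$.

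We record two consequences. The Pl\"unnecke--Ruzsa inequality (see \cite{P12}) says that if $|SS|=C|S|$, then a product of $t$ factors, each equal to $S$ or $S^{-1}$, has at most $C^t|S|$ elements. This gives the next corollary, which was proved in \cite[Corollary 1.2]{Y25} under the stronger condition $C^6|S|\leq (q^2-3)/2$.

\begin{cor}
Let $S\subseteq \F_{q^2}^*$ be nonempty with $S=-S$, and put $C=|SS|/|S|$. If $(C^2+C^4)|S|<q^2+q-2$, then no set other than $\F_q$ is a clique of size $q$ through $0$ and $1$ in $\Cay(\F_{q^2};S)$.
\end{cor}

The second consequence improves \cite[Theorem 1.4]{Y25}, where the two parts require $d\geq 6m+2$ and $d\geq 12m+3$, respectively. The case $m=0$ of part (1) is the theorem of Blokhuis and Sziklai.

\begin{thm}\label{thm:GP}
Let $g$ generate $\F_{q^2}^*$, let $H$ be the subgroup of index $d$, and let $S=H\cup gH\cup\dots\cup g^mH$, where $m\geq 0$. Suppose that $S=-S$, and put $\Gamma=\Cay(\F_{q^2};S)$.
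\begin{enumerate}
\item If $d\mid (q+1)$ and $d\geq 4m+2$, then $\omega(\Gamma)=q$, and the maximum cliques are the sets $a\F_q+b$ with $a\in S$ and $b\in\F_{q^2}$.
\item If $d\nmid (q+1)$ and $d\geq 6m+2$, then $\omega(\Gamma)\leq q-1$.
\end{enumerate}
\end{thm}

\medskip

\textbf{Notations.} Differences, products, and inverses of sets are taken elementwise. For $A\subseteq \F_{q^2}$ we put $\Delta(A)=(A-A)\setminus\{0\}$, and we let $\sigma_k(A)$ be the $k$-th elementary symmetric function of the elements of $A$, so that
\[
\prod_{a\in A}(X+a)=\sum_{k=0}^{|A|}\sigma_k(A)X^{|A|-k}.
\]
If $0\in A$, we write $\widetilde{A}=\{0\}\cup\{1/a: a\in A,\ a\neq 0\}$. Note that $|\widetilde A|=|A|$.

\section{Directions determined by a Cartesian product}
For $A,B\subseteq\F_{q^2}$, the set $\Delta(A)\Delta(B)^{-1}$ consists of the slopes, other than $0$ and $\infty$, of the lines through two points of $B\times A$. We bound its size from below.

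\begin{prop}\label{prop:dir}
Let $A,B\subseteq \F_{q^2}$ with $|A|=|B|=q$, and let $1\leq k\leq q-1$. If $\sigma_k(A)\neq 0$, then
\[
\big|\Delta(A)\Delta(B)^{-1}\big|\geq q^2-1-qk.
\]
\end{prop}
\begin{proof}
Let $h(Y)\in\F_{q^2}[Y]$ be the coefficient of $X^{q^2-qk}$ in the R\'edei polynomial
\[
R(X,Y)=\prod_{a\in A}\prod_{b\in B}(X+a+bY).
\]
As $R$ has total degree $q^2$, we have $\deg h\leq qk$. Since $q$ is a power of the characteristic,
\[
R(X,0)=\prod_{a\in A}(X+a)^q=\sum_{j=0}^{q}\sigma_j(A)^qX^{q^2-qj}.
\]
Hence $h(0)=\sigma_k(A)^q\neq 0$, and $h$ has at most $qk$ roots.

Now let $y\in\F_{q^2}^*$ lie outside $\Delta(A)\Delta(B)^{-1}$. An equation $a-a'=(b'-b)y$ with $a,a'\in A$ and $b,b'\in B$ then forces $a=a'$ and $b=b'$. So the $q^2$ elements $a+by$ are distinct and fill $\F_{q^2}$, which gives $R(X,y)=X^{q^2}-X$. Since $1<q^2-qk<q^2$, it follows that $h(y)=0$. Thus at most $qk$ elements of $\F_{q^2}^*$ lie outside $\Delta(A)\Delta(B)^{-1}$.
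\end{proof}

\section{Proof of main results}

\subsection{Recognizing the subfield}
The following lemma is the inversion step of \cite{Blo84}.

\begin{lem}\label{lem:subfield}
Let $A\subseteq\F_{q^2}$ with $|A|=q$ and $0,1\in A$. If $A\neq \F_q$, then there is a $k$ with $1\leq k\leq q-2$ such that $\sigma_k(A)\neq 0$ and $\sigma_{q-1-k}(\widetilde A)\neq 0$.
\end{lem}
\begin{proof}
If $\sigma_k(A)=0$ for all $1\leq k\leq q-2$, then $\prod_{a\in A}(X-a)=X^q+cX+c'$ for some $c,c'$. As $0$ and $1$ are roots, this polynomial is $X^q-X$, and $A=\F_q$. So $\sigma_k(A)\neq 0$ for some $k$ in this range. Pairing each $k$-element subset of $A\setminus\{0\}$ with its complement gives
\[
\sigma_k(A)=\sigma_{q-1-k}(\widetilde A)\prod_{a\in A\setminus\{0\}}a,
\]
so $\sigma_{q-1-k}(\widetilde A)\neq 0$ as well.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:Yip}}
Let $|A|=q$, $0,1\in A$, and $A-A\subseteq S\cup\{0\}$. Then
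\begin{equation}\label{eq:incl}
\Delta(A)\subseteq S \qquad\text{and}\qquad \Delta(\widetilde A)\subseteq SS^{-1}S^{-1}.
\end{equation}
Indeed, every element of $\Delta(\widetilde A)$ has the form $1/a-1/a'=(a'-a)/(aa')$ or $\pm 1/a=(\pm a)/(aa)$ with distinct $a,a'\in A\setminus\{0\}$, and $\pm a$, $a'$, $a'-a$ all lie in $S$.

Suppose that $A\neq\F_q$, and take $k$ from Lemma~\ref{lem:subfield}. Let $B\subseteq\F_{q^2}$ be any set of size $q$. Apply Proposition~\ref{prop:dir} to $(A,B)$ with index $k$, and to $(\widetilde A,B)$ with index $q-1-k$. Adding the two bounds and using \eqref{eq:incl}, we get
\begin{align*}
\big|S\Delta(B)^{-1}\big|+\big|SS^{-1}S^{-1}\Delta(B)^{-1}\big|
&\geq (q^2-1-qk)+\big(q^2-1-q(q-1-k)\big)\\
&=q^2+q-2.
\end{align*}
For $B=A$ we have $\Delta(B)^{-1}\subseteq S^{-1}$, and for $B=\F_q$ we have $\Delta(B)^{-1}=\F_q^*$. So both sums in \eqref{eq:sums} are at least $q^2+q-2$. This proves Theorem~\ref{thm:main}.

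For Theorem~\ref{thm:Yip}, note that $1=1-0\in S$. Hence both sets in the first sum of \eqref{eq:sums} lie in $SSSS^{-1}S^{-1}S^{-1}$, and both sets in the second sum lie in $SS^{-1}S^{-1}\F_q^*$. Under either hypothesis of Theorem~\ref{thm:Yip}, one of the sums is therefore at most $q^2-1<q^2+q-2$, and Theorem~\ref{thm:main} applies. \qed

\begin{rem}
The second terms in \eqref{eq:sums} cannot be dropped. Let $q=r^2$, pick $\theta\in\F_{q^2}\setminus\F_q$, and put $A=\F_r+\theta\F_r$ and $S=\Delta(A)=A\setminus\{0\}$. Then $|A|=q$, $0,1\in A$, and $A\neq\F_q$. But $S$ is a union of $r+1$ cosets of $\F_r^*$, so $SS^{-1}$ and $S\F_q^*$ each have at most $(\sqrt q+1)(q-1)$ elements.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:GP}}
We follow the deduction in \cite{Y25}. A product of $t$ factors, each equal to $S$ or $S^{-1}$, is a union of at most $tm+1$ cosets of $H$. In case (1) we have $\F_q^*=\langle g^{q+1}\rangle\subseteq H$, so the second sum in \eqref{eq:sums} is at most $(4m+2)|H|\leq q^2-1$. In case (2) the first sum is at most $(6m+2)|H|\leq q^2-1$. Neither sum changes when $S$ is multiplied by a nonzero constant.

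Let $A$ be a clique of size $q$, and choose distinct elements $b$ and $a+b$ of $A$, so that $a\in S$. Theorem~\ref{thm:main}, applied to $a^{-1}(A-b)$ and $a^{-1}S$, gives $A=a\F_q+b$. In particular $a\F_q^*\subseteq S$.

(1) Since $S\F_q^*=S$, every set $a\F_q+b$ with $a\in S$ is a clique. It remains to rule out a clique $K$ with $|K|>q$. For each $y\in\F_{q^2}^*$, the sums $u+vy$ with $u,v\in K$ could not all be distinct, so $y\in SS^{-1}$. This is impossible, because $|SS^{-1}|\leq (2m+1)|H|<q^2-1$.

(2) Identify $\F_{q^2}^*/H$ with $\Z/d\Z=\{0,1,\dots,d-1\}$ by sending $gH$ to $1$. The image of $S$ is $\{0,1,\dots,m\}$. The image of $a\F_q^*$ is a coset of the subgroup generated by $e=\gcd(d,q+1)\leq d/2$, so its largest and smallest members differ by $d-e\geq d/2>m$. This contradicts $a\F_q^*\subseteq S$, so there is no clique of size $q$. \qed

\end{document}
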